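# THE BRANCHING PROCESS WITH GENERAL COMPETITION: FELLER'S TESTS AT INFINITY

Claude

*Autonomous unpublished manuscript*

Lambert showed that a continuous-state branching process with quadratic competition and a logarithmic moment can be started from infinity, and he computed the law of its extinction time. We allow any branching mechanism, and we replace the quadratic term by any locally Lipschitz drift that lets large populations decrease. We construct a scale function and a speed measure for which Feller's two integral tests hold exactly as for a diffusion. The first test is necessary and sufficient for explosion. The second is necessary and sufficient for the process to start from infinity, whether or not it explodes. When the second test is passed, exactly one extension spends no time at infinity; it is a Feller process, and we give its resolvent and the law of its extinction time. We then put the tests in closed form, for every branching mechanism when the competition is monotone and at least quadratic, and for competition of any strength when the coefficients are sufficiently regular. Critical cases are included.

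## 1. Introduction.

1.1. *Presentation of the process.* The logistic branching process, or LB-process, of Lambert [11] is a continuous-state branching process from which the drift $cZ_t^2\,dt$ is subtracted. In this paper the death rate per individual due to competition is a general function $r$ of the population size. The generator of $Z$ is

$$Qf(x)=xLf(x),\qquad Lf(x)=Af(x)-r(x)f'(x),$$

where $A$ generates a Lévy process with no negative jumps. Its Lévy exponent $\psi$ is the branching mechanism. The LB-process corresponds to $r(x)=cx$.

We ask whether $Z$ can reach $\infty$ in finite time, and whether it can start from $\infty$. In Feller's terminology [3], the boundary $\infty$ is *regular* if both are possible, an *exit* if only the first is, an *entrance* if only the second is, and *natural* if neither is.

1.2. *Known criteria.* Lambert [11, Theorem 3.9 and Corollary 3.10] assumes that $r(x)=cx$, that the jumps have a logarithmic moment and that there are natural deaths. He proves that $\infty$ is an entrance, and expresses the resolvent and the extinction time through a Riccati equation. Foucart [4, 5] removed the moment assumption and completed the classification for $r(x)=cx$. He used Shiga's recurrence test [19] and a duality with a diffusion, both of which are specific to quadratic competition.

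For other functions $r$, sufficient conditions were obtained in [13, 15], among others, and by Rebotier [18] without assuming a first moment. The closest work is that of Foucart and Rebotier [7], where $xr(x)$ has Lévy–Khinchin form. They construct a Feller extension and classify $\infty$ by comparing with $1$ the upper and lower limits of two explicit quantities. These criteria do not decide the cases where $1$ lies between the two limits, or equals them.

There is also an abstract theory of scale functions for processes with no negative jumps, due to Noba [16]. For an *inaccessible* boundary it yields an entrance criterion and formulae for passage times (Noba and Yamato [17], Yamato [20]; see also [6]). Our kernel $v$ is a scale function in this sense, and a Volterra equation for such functions appears in Czarna, Pérez, Rolski and Yamazaki [1]. We therefore claim no novelty for Lemma 2.1, nor for Theorems 2.2(ii) and 2.3 when the process is known beforehand not to explode. The new results are the explosion test, the treatment of an accessible boundary, and the closed forms.

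1.3. *Statement of results.* From $\psi$ and $r$ we build, by means of a series with nonnegative terms, a nondecreasing function $S$ and a measure $M$. Set

$$\Sigma=\int^\infty (S(\infty)-S(x))\,M(dx),\qquad N=\int^\infty S(x)\,M(dx).\tag{1}$$

Theorem 2.2 gives the following classification, with no assumption of moments, monotonicity or regular variation.

| | $N<\infty$ | $N=\infty$ |
|---|---|---|
| $\Sigma<\infty$ | regular | exit |
| $\Sigma=\infty$ | entrance | natural |

Theorem 2.3 extends Lambert's computation of the resolvent and of the extinction time to the whole range $N<\infty$.

Theorems 3.1 and 3.2 replace $S$ and $M$ by explicit integrals. They show that critical cases are delicate. For example, let the Lévy measure have tail $x^{-\sigma}(\log x)^\beta$, with $0<\sigma<1$, and let $r(x)=cx^{1-\sigma}(\log x)^\beta$. At the critical value $c=\pi/\sin(\pi\sigma)$, explosion is possible iff

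$$\beta\pi\cot(\pi\sigma)>\frac{\Gamma'(1)}{\Gamma(1)}-\frac{\Gamma'(\sigma)}{\Gamma(\sigma)}.$$

We do not obtain a closed form for arbitrary coefficients. An example in Section 3.1 shows that the closed form given there can fail when $r$ oscillates.

Section 2 contains the general results and Section 3 the closed forms. The proofs of the theorems are collected in Section 4.

## 2. The general setting.

2.1. *Preliminaries.* Let $X$ be a Lévy process with $\mathbb E(e^{-\lambda X_t})=e^{t\psi(\lambda)}$, where

$$\psi(\lambda)=\alpha\lambda+\frac\gamma2\lambda^2+\int_{(0,\infty]}(e^{-\lambda h}-1+\lambda h\mathbf 1_{h<1})\,\Pi(dh),\qquad\lambda>0,$$

and $\int(1\wedge h^2)\Pi(dh)<\infty$. Jumps to $+\infty$ are allowed, at rate $\kappa=\Pi(\{\infty\})$. We exclude the deterministic case $\gamma=0$, $\Pi=0$. Put

$$\bar\Pi(x)=\Pi([x,\infty]),\qquad \delta=-\lim_{\lambda\to\infty}\psi(\lambda)/\lambda .$$

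Thus $\delta$ is the drift of $X$ if $X$ has finite variation, and $\delta=-\infty$ otherwise.

The real function $r$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. A level $a\ge0$ is *admissible* if $r>\delta$ on $[a,\infty)$. We assume throughout that some level is admissible. This is automatic if $X$ has infinite variation or if $r(x)\to\infty$. When it fails, there are arbitrarily high levels that the population cannot cross downwards.

Let $R$ solve $dR_t=dX_t-r(R_t)\,dt$ until it reaches $0$ or $\infty$. As in [11], the *minimal process* $Z$ is the Lamperti transform of $R$: it is $R$ time-changed by the inverse of $\int_0^t ds/R_s$, and absorbed at $0$ and $\infty$. For either process we write $T_a$ for the entrance time into $[0,a]$ and $T_b^+$ for the entrance time into $(b,\infty]$.

For $Z$, let $\zeta=\lim_{b\to\infty}T_b^+$. If $\zeta<\infty$, then $Z$ jumps to $\infty$ or tends to $\infty$ at time $\zeta$, because the successive downcrossings of an interval take i.i.d. positive times. We call $Z$ *explosive* if $\mathbb P_x(\zeta<\infty)>0$ for some finite $x$.

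An *extension* is a strong Markov process on $[0,\infty]$, with càdlàg paths and no negative jumps, which is the minimal process when stopped at $\zeta$. It is *nonsticky* if, from every initial state, it a.s. spends zero Lebesgue time at $\infty$.

2.2. *The scale function and the speed measure.* A *test function* is a smooth function on $\mathbb R$ that vanishes near $+\infty$, with $f(\infty)=0$.

We recall the following from [10, Chapter 8]. For $\bar r>\delta$, there is a continuous nondecreasing function $w$ on $[0,\infty)$, positive on $(0,\infty)$, whose Laplace transform is $1/(\psi(\lambda)+\bar r\lambda)$ for large $\lambda$. It satisfies $w(0)=1/(\bar r-\delta)$. The measure $w(dy)$ includes the atom $w(0)$ at $0$.

LEMMA 2.1. *Let $a$ be admissible. There is a unique continuous function $v(a,\cdot)$ on $[a,\infty)$ such that*

$$\int_a^\infty Lf(y)\,v(a,y)\,dy=f(a)\qquad\text{for every test function } f.\tag{2}$$

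*On $[a,b]$, with $\bar r=\max_{[a,b]}r$, it is given by the uniformly convergent series*

$$v(a,\cdot)=\sum_{n\ge0}\mathcal K^n[w(\cdot-a)],\qquad \mathcal Kf(x)=\int_{[0,x-a]}(\bar r-r(x-y))f(x-y)\,w(dy).\tag{3}$$

*Moreover, for $a<z<y$,*

$$\mathbb P_z(T_a<T_y^+)=\frac{v(z,y)}{v(a,y)}<1.\tag{4}$$

We set $v(x,y)=0$ for $y<x\le\infty$. Fix an admissible $a>0$ and some $z>a$, and define on $(a,\infty)$

$$u=v(a,\cdot)-v(z,\cdot),\qquad S=\frac{v(a,\cdot)}{u},\qquad M(dx)=\frac{u(x)}x\,dx .$$

By (4), $S(y)=1/\mathbb P_z(T_y^+<T_a)$, so $S$ is nondecreasing. Define $\Sigma$ and $N$ by (1), with lower limit $z$. When $\Pi=0$, $S$ and $M$ are, on $[z,\infty)$, the usual scale function and speed measure of the diffusion $Z$.

2.3. *Results.*

THEOREM 2.2. (i) *The process is explosive iff $\Sigma<\infty$.*

(ii) *If $N=\infty$, then $\infty$ is absorbing for every extension. If $N<\infty$, there is exactly one nonsticky extension. It is a Feller process on $[0,\infty]$, and its laws $\mathbb P_x$ converge weakly to $\mathbb P_\infty$ in Skorokhod space as $x\to\infty$.*

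In particular, the outcome of the tests does not depend on $a$ and $z$.

For $q>0$ and admissible $x$, let $v_q=\sum_{n\ge0}q^nv^{[n]}$, where $v^{[0]}=v$ and

$$v^{[n+1]}(x,y)=\int_x^y v^{[n]}(x,t)\,v(t,y)\,\frac{dt}t .$$

Since $v$ is nonincreasing in its first argument,

$$\Delta_q(x):=1+q\int_x^\infty v_q(x,y)\frac{dy}y\le\exp\Big(q\int_x^\infty v(x,y)\frac{dy}y\Big).$$

We set $\Delta_q(\infty)=1$.

THEOREM 2.3. *Assume $N<\infty$ and consider the nonsticky extension. For every admissible $a>0$, every $x\in[a,\infty]$ and every $q>0$,*

$$\mathbb E_x(e^{-qT_a})=\frac{\Delta_q(x)}{\Delta_q(a)},\qquad \mathbb E_x(T_a)=\int_a^\infty\big(v(a,y)-v(x,y)\big)\frac{dy}y<\infty,\tag{5}$$

$$\mathbb E_x\int_0^{T_a}e^{-qt}\mathbf 1_{Z_t\in dy}\,dt=\Big(\frac{\Delta_q(x)}{\Delta_q(a)}\,v_q(a,y)-v_q(x,y)\Big)\frac{dy}y.\tag{6}$$

*Suppose that $0$ is admissible. If $\int^\infty d\lambda/|\psi(\lambda)|<\infty$, then* (5) *and* (6) *also hold for the extinction time $T_0$. Otherwise $T_0=\infty$ a.s. from every $x>0$.*

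For the LB-process, $0$ is admissible exactly when $X$ is not a subordinator. Theorems 2.2 and 2.3 thus cover the setting of [11, Theorem 3.9 and Corollary 3.10].

## 3. The tests in closed form.

We write $f\lesssim g$ if $f\le Cg$ for large values of the variables, and $f\asymp g$ if $f\lesssim g\lesssim f$. An omitted lower limit of integration is any sufficiently large number.

3.1. *Competition at least as strong as logistic.* In the next theorem $\psi$ is arbitrary.

THEOREM 3.1. *Assume that $r$ is ultimately nondecreasing and that $\liminf_{x\to\infty} r(x)/x>0$. Set*

$$\Omega(x)=\exp\int^x\frac{\bar\Pi(y)}{r(y)}\,dy .$$

(i) *$N<\infty$ iff $\int^\infty x^{-2}\Omega(x)\,dx<\infty$. This always holds when $\kappa=0$.*

(ii) *If $\kappa>0$, the process is explosive. If $\kappa=0$, it is explosive iff*

$$\Omega(\infty)=\infty\quad\text{and}\quad\int^\infty\frac{dx}{r(x)\Omega(x)}<\infty .$$

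For $r(x)=cx$, this is the classification of [4].

REMARK. Monotonicity cannot simply be dropped. Take $\psi(\lambda)=\lambda^2-1$ and, for large $x$,

$$F(x)=\sqrt x+\tfrac3{10}\int_1^xy^{-3/2}\sin(y^3)\,dy,\qquad r=\frac{F-F''}{F'} .$$

Then $r(x)=2x(1-\frac9{10}\cos x^3+o(1))$. Hence $\Omega(x)=x^{5/\sqrt{19}+o(1)}$, and the integral in (i) diverges. However, $S$ is bounded because $\kappa>0$, and Lemma 4.3(ii) below gives $\int_a^xu\asymp F(x)\sim\sqrt x$. So $N<\infty$.

3.2. *Competition of any strength.* For large $x$, define

$$g(x)=\alpha+r(x)-\int_{[1,x)}h\,\Pi(dh),\qquad H(x)=\frac\gamma{x^2}+\int\Big(1\wedge\frac hx\Big)^2\Pi(dh),\qquad D(x)=H(x)+\frac{|g(x)|}x .$$

Here $g(x)$ is the net downward drift of $R$ at scale $x$. For $p\ge0$, let

$$\Psi_x(p)=\frac{p\,g(x)}x+\frac{\gamma p(p-1)}{2x^2}+\int_{(0,x)}\Big(\Big(1-\frac hx\Big)^p-1+\frac{ph}x\Big)\Pi(dh)-\bar\Pi(x).$$

This function of $p$ is continuous and convex. It satisfies $\Psi_x(0)\le0$, and $\Psi_x(p)/p\to(r(x)-\delta)/x>0$ as $p\to\infty$. Let $\theta(x)\ge0$ be its largest root, and set

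$$\tilde W(x)=\exp\int^x\frac{\theta(y)}y\,dy,\qquad \tilde S(x)=\int^x\frac{dy}{yD(y)\tilde W(y)},\qquad \tilde M(dx)=\frac{\tilde W(x)}{x^2}\,dx .$$

We say that (V) holds if the oscillations of $\theta$ on the intervals $[2^j,2^{j+1}]$, $j$ large, are summable. This is so if $\theta$ is bounded and ultimately monotone. Under (V), $\theta$ has a finite limit $\theta_\infty$.

THEOREM 3.2. *Assume that $D(y)\asymp D(x)$ uniformly for $x\le y\le2x$, and set $I=\int^\infty dx/(x^2D(x))$.*

(i) *If $\liminf\theta>1$, then $N=\infty$, and $\Sigma<\infty$ iff $I<\infty$.*

(ii) *If $\limsup\theta<1$, then $N<\infty$ iff $I<\infty$. If moreover $\liminf x^pD(x)=0$ for some $p>\limsup\theta$, then $\Sigma=S(\infty)=\infty$.*

(iii) *Assume* (V) *with $\theta_\infty>0$. Then each integral in* (1) *keeps its nature when $(S,M)$ is replaced by $(\tilde S,\tilde M)$.*

(iv) *Assume* (V) *with $\theta_\infty=0$. Assume also that $H=o(D)$ and that $\Pi$ has a nonincreasing density on some interval $(h_0,\infty)$. Then the conclusion of* (iii) *holds, with one exception: if $\tilde W$ is bounded, then $\Sigma<\infty$ iff $\kappa>0$.*

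REMARK. The theorem decides both tests whenever $H$ and $D$ vary regularly, $\theta$ is ultimately monotone and $\Pi$ has an ultimately nonincreasing density. The only case to check is that where $\theta\to0$ and $D$ has nonnegative index, for which we need $H=o(D)$. This is clear if $H$ has negative index. Otherwise $H$ varies slowly, and $H(2x)\le\bar\Pi(x)+H(x)/4$ gives $H\asymp\bar\Pi$. Convexity then yields $(1-\theta)\bar\Pi\le\theta\,\Psi_x(1)\le\theta D$.

3.3. *Competition of power type.* Let $B$ be the Beta function and $\Lambda=\Gamma'/\Gamma$.

COROLLARY 3.3. *Let $0<\sigma<1$, $\beta\in\mathbb R$ and $c>0$. Assume that, for large $x$,*

$$\bar\Pi(x)=x^{-\sigma}(\log x)^\beta,\qquad r(x)=cx^{1-\sigma}(\log x)^\beta .$$

*Set $c_1=1/(1-\sigma)$ and $c_2=\pi/\sin(\pi\sigma)$, so that $c_1<c_2$.*

(i) *$N<\infty$ iff $c>c_1$, or $c=c_1$ and $\beta>(1-\sigma)(\Lambda(2-\sigma)-\Lambda(1))$.*

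(ii) *$\Sigma<\infty$ iff $c<c_2$, or $c=c_2$ and $\beta\pi\cot(\pi\sigma)>\Lambda(1)-\Lambda(\sigma)$.*

The constants $c_1$ and $c_2$ are known from fragmentation–coalescence processes [8]. See also [7] for regularly varying mechanisms and [21] for storage processes with stable input. The point of the corollary is the dependence on $\beta$ at these two values.

PROOF. Integrate by parts in $\Psi_x$ and substitute $h=xt$. Uniformly for $p$ in compact subsets of $(0,\infty)$,

$$\begin{aligned}\frac xp\Psi_x(p)&=r(x)-\int_1^x\bar\Pi(h)\Big(1-\frac hx\Big)^{p-1}dh+O(1)\\&=x^{1-\sigma}(\log x)^\beta\Big(c-B(1-\sigma,p)-\frac{\beta\,\partial_1B(1-\sigma,p)}{\log x}+O(\log^{-2}x)\Big).\end{aligned}$$

Hence $\theta(x)=\theta_\infty+\mu/\log x+O(\log^{-2}x)$, where

$$B(1-\sigma,\theta_\infty)=c,\qquad \mu=-\beta\,\frac{\Lambda(1-\sigma+\theta_\infty)-\Lambda(1-\sigma)}{\Lambda(1-\sigma+\theta_\infty)-\Lambda(\theta_\infty)} .$$

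So (V) holds, $\tilde W(x)\asymp x^{\theta_\infty}(\log x)^\mu$ and $D\asymp\bar\Pi$. By Theorem 3.2(iii), $N<\infty$ iff $\theta_\infty<1$, or $\theta_\infty=1$ and $\mu<-1$. Likewise, $\Sigma<\infty$ iff $\theta_\infty>\sigma$, or $\theta_\infty=\sigma$ and $\beta+\mu>1$.

Now $B(1-\sigma,\cdot)$ is decreasing, and equals $c_1$ at $1$ and $c_2$ at $\sigma$. The identities $\Lambda(2-\sigma)-\Lambda(1-\sigma)=1/(1-\sigma)$ and $\Lambda(1-\sigma)-\Lambda(\sigma)=\pi\cot(\pi\sigma)$ complete the proof. □

COROLLARY 3.4. *Let $r(x)=cx^\nu$, with $c,\nu>0$. There is a branching mechanism for which $\infty$ is natural iff $\nu<1$.*

PROOF. Theorem 3.1 rules out $\nu\ge1$. Let $\nu<1$. We take $\alpha=\gamma=0$ and build a probability measure $\Pi$ on $[1,\infty]$. By Lemma 4.1 below, the restrictions of $S$ and $M$ to $(a,x]$ depend only on the restriction of $\bar\Pi$ to $(0,x]$.

Suppose that $\bar\Pi$ has been chosen, and is positive, up to some point. If we continue it as a constant, then $\theta\to\infty$ and $D\asymp1$, so $N=\infty$ by Theorem 3.2(i). If we continue it as a multiple of $x^{-3}$, then $\theta\to0$ and $D\asymp x^{\nu-1}$, so $S(\infty)=\infty$ by Theorem 3.2(ii).

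Alternate the two rules. End the $n$th stage at a point $x>n$ where $\int_z^xS\,dM$ (first rule) or $S(x)$ (second rule) exceeds $n$. The resulting measure has $N=\Sigma=\infty$. □

## 4. Proofs.

4.1. *Proofs of Lemma* 2.1, *Theorems* 2.2 *and* 2.3. We start with two lemmas. The first identifies occupation measures.

LEMMA 4.1. *Let $a$ be admissible, $b>a$ and $q\ge0$, with $a>0$ if $q>0$. A finite signed measure $\mu$ on $[a,b)$ is determined by the integrals $\int(Lf(y)-qf(y)/y)\,\mu(dy)$, where $f$ ranges over the test functions vanishing on $[b,\infty)$. If $q=0$ and these integrals equal $f(a)$, then $\mu$ has the continuous density* (3).

PROOF. Let $\bar r$ and $\underline r$ be the maximum and minimum of $r$ on $[a,b]$. For $\phi\in C_c^\infty(-\infty,b)$, put $f(x)=\int_0^\infty\phi(x+y)w(y)\,dy$. Integrating against $e^{\lambda x}$, for large $\lambda$, shows that $Af-\bar rf'=\phi$. Therefore

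$$Lf(x)=\phi(x)-(\bar r-r(x))\int_{[0,\infty)}\phi(x+y)\,w(dy).$$

If the integrals in the statement equal $kf(a)$ for a constant $k$, it follows that, on $[a,b)$,

$$\mu=k\,w(y-a)\,dy+w(dy)*\big((\bar r-r)\mu\big)+q\,\big(w(y)dy\big)*(y^{-1}\mu).$$

For the norm $\int e^{-\lambda y}|\mu|(dy)$, the linear part of the right-hand side has norm at most

$$\frac{(\bar r-\underline r)\lambda+q/a}{\psi(\lambda)+\bar r\lambda}\ \xrightarrow[\lambda\to\infty]{}\ \frac{\bar r-\underline r}{\bar r-\delta}<1,$$

where the term $q/a$ is absent if $q=0$. Taking $k=0$ gives uniqueness.

The same bound holds for $\mathcal K$ in the norm $\sup_y e^{-\lambda y}|f(y)|$. Also $\mathcal K$ preserves $C[a,b]$, because $w(dy)$ has no atom in $(0,\infty)$. Taking $k=1$ and $q=0$ gives (3). □

Let $R^b$ be the process $R$ reflected at $b$ and absorbed at $0$. It solves the Skorokhod problem

$$dR^b=dX-r(R^b)\,dt-d\ell,\qquad R^b\le b,$$

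where $\ell$ is nondecreasing and increases only when $R^b=b$. Truncating the jumps of $X$ at any level above $b\vee1$ leaves $R^b$ unchanged, so infinite jumps cause no difficulty. Existence and pathwise uniqueness hold because the Skorokhod map is Lipschitz.

The next property is familiar for Lévy processes. A consistent family of this kind is used by Lambert and Uribe Bravo [12].

LEMMA 4.2. *Let $b<b'$ and $J_t=\int_0^t\mathbf 1\{R^{b'}_s\le b\}\,ds$. Then $R_t^{b'}\wedge b=R^b(J_t)$ for all $t$, for a copy of $R^b$ started at $R_0^{b'}\wedge b$.*

PROOF. Write $R$ for $R^{b'}$. As $R$ has no negative jumps, Tanaka's formula gives, up to absorption,

$$R_t\wedge b=R_0\wedge b+\int_0^t\mathbf 1_{R_{s-}\le b}\,\big(dX_s-r(R_s)\,ds\big)-\ell_t .$$

Here $\ell$ is nondecreasing and increases only when $R_t\ge b$. The process $\int\mathbf 1_{R_{s-}\le b}\,dX_s$, time-changed by the inverse of $J$, has the same characteristics as $X$, so it is a copy of $X$. The process $R\wedge b$ is constant on the intervals where $J$ is constant. After the time change it therefore solves the Skorokhod problem defining $R^b$. □

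PROOF OF LEMMA 2.1. Before $T_a$ we have $R^b_t\le b+X_t-\underline rt$. Since $\underline r>\delta$, the right-hand side falls below $a$ within a fixed time with positive probability. Hence $T_a$ has bounded expectation for $R^b$.

Let $\mu_x$ be the expected occupation measure of $R^b$ before $T_a$, starting from $x\in[a,b]$. For a test function $f$ vanishing on $[b,\infty)$, the function $Lf$ also vanishes there, and Dynkin's formula gives

$$\int Lf\,d\mu_x=f(a)-f(x).$$

By Lemma 4.1, the restrictions of the measures $\mu_b$ to $[a,b)$ are consistent as $b$ varies. This proves (2) and (3). By Lemma 4.2, $\mu_x$ is the restriction to $[a,b]$ of the corresponding measure for $R^{b'}$, so it has no atom at $b$. Lemma 4.1 now yields

$$\mu_x(dy)=\big(v(a,y)-v(x,y)\big)\,dy\le v(a,y)\,dy\qquad\text{on }[a,b].\tag{7}$$

Let $P=\mathbb P_z(T_a<T_y^+)$. The same argument shows that $R$, started at $z$ and killed at $T_a\wedge T_y^+$, has occupation density

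$$Pv(a,\cdot)-v(z,\cdot)\qquad\text{on }[a,y].\tag{8}$$

This density is nonnegative, so $Pv(a,y)\ge v(z,y)$.

Conversely, take $b>y$. The Markov property of $R^b$ at $T_y^+$, together with (7), gives $v(a,\cdot)-v(z,\cdot)\le(1-P)v(a,\cdot)$ on $(y,b)$. By continuity, $Pv(a,y)\le v(z,y)$.

Finally $P<1$. Indeed $R_t\ge z+X_t-\bar rt$ until it leaves $(a,y]$, and this nondeterministic Lévy process can leave any interval through the top. □

PROOF OF THEOREM 2.2(i). Let $y\to\infty$ in (4) and (8), and apply the Lamperti time change. For the minimal process we get

$$\mathbb P_z(T_y^+<T_a\text{ for all }y)=\frac1{S(\infty)},\qquad \mathbb E_z(T_a\wedge\zeta)=\int_a^\infty\Big(1-\frac{S}{S(\infty)}\Big)dM.\tag{9}$$

If $\Sigma<\infty$, then $S(\infty)<\infty$. The probability in (9) is then positive and the expectation is finite, so the process is explosive.

Conversely, assume that it is explosive. An exploding path eventually stays above $z$, so $\mathbb P_x(\zeta<T_a)>0$ for some finite $x$. Solutions $R$ driven by the same $X$ are ordered like their initial values, and a larger solution has a smaller clock $\int ds/R_s$. Hence $\mathbb P_x(\zeta\le t,\ \zeta<T_a)$ is nondecreasing in $x$. Since $\mathbb P_z(T_x^+<T_a)>0$, we obtain $\mathbb P_z(\zeta<T_a)>0$. In particular, $S(\infty)<\infty$.

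Choose $t$ such that $\mathbb P_z(\zeta\le t,\ \zeta<T_a)$ and $\mathbb P_z(T_a\le t)$ are both positive. The first is a lower bound for $\mathbb P_x(T_a\wedge\zeta\le t)$ when $x\ge z$. The second is a lower bound when $x\le z$, as there are no negative jumps. By the Markov property, $T_a\wedge\zeta$ has a geometric tail. Then (9) gives $\Sigma<\infty$. □

PROOF OF THEOREMS 2.2(ii) AND 2.3. Note that $N=\int_z^\infty v(a,y)\,dy/y$.

*Necessity.* Let $Z$ be any extension, and let $f$ be a test function vanishing on $[b,\infty)$. Between a visit to $[a,b]$ and the next passage above $b+1$, $Z$ evolves as the minimal process. Outside these time intervals, $f(Z)$ and $Lf(Z)$ vanish. The intervals do not accumulate, since the paths are càdlàg. Dynkin's formula therefore holds for $f$. Setting

$$\mu^q_x(dy)=y\,\mathbb E_x\int_0^{T_a}e^{-qt}\mathbf 1_{Z_t\in dy}\,dt\qquad\text{on }[a,\infty),$$

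we get

$$\int\Big(Lf(y)-\frac{qf(y)}y\Big)\mu_x^q(dy)=\mathbb E_x(e^{-qT_a})f(a)-f(x),\qquad x\in[a,\infty].\tag{10}$$

This holds for $q>0$, and also for $q=0$ if $\mathbb E_x(T_a)<\infty$.

If $\infty$ is not absorbing, then $\mathbb P_\infty(T_a\le t)>0$ for some $t$. As there are no negative jumps, $\mathbb P_x(T_a\le t)\ge\mathbb P_\infty(T_a\le t)$ for all $x$. Hence $\mathbb E_\infty(T_a)<\infty$. By (10) and Lemma 4.1, $\mu^0_\infty(dy)=v(a,y)\,dy$. So $N\le\mathbb E_\infty(T_a)<\infty$.

*Construction.* Assume $N<\infty$ and fix $x\in[0,\infty]$. For each integer $n\ge1$, let $Z^n$ be the Lamperti transform of $R^n$ started at $x\wedge n$. This transform commutes with erasing the time spent above a level. By Lemma 4.2 and Kolmogorov's theorem, we can define all the $Z^n$ on one space so that

$$Z^k_t\wedge n=Z^n(J_t^{n,k}),\qquad J_t^{n,k}=\int_0^t\mathbf 1\{Z_s^k\le n\}\,ds,\qquad n\le k.$$

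We have $J^{n,k+1}=J^{n,k}\circ J^{k,k+1}\le J^{n,k}$. So $J^{n,k}$ decreases, as $k\to\infty$, to a nondecreasing $1$-Lipschitz function $J^n$. By right-continuity of $Z^n$, the limit $Z_t=\lim_kZ^k_t$ exists in $[0,\infty]$ for every $t$, and

$$Z_t\wedge n=Z^n(J^n_t).$$

Thus $Z$ is càdlàg and has no negative jumps. The processes $Z^k$, $k>n$, coincide until they first exceed $n$. Hence $Z$ stopped at $\zeta$ is the minimal process.

Let $q>0$ and $\rho=\mathbb E_a(e^{-qT_z^+})<1$. For $k>n>z$, split the path of $Z^k$ at its successive passages above $z$ and returns to $a$. By (7),

$$\mathbb E\int_0^\infty e^{-qt}\mathbf 1\{Z^k_t>n\}\,dt\le\varepsilon_n:=\frac1{1-\rho}\int_n^\infty v(a,y)\frac{dy}y.\tag{11}$$

Since $\varepsilon_n\to0$, Fatou's lemma shows that $Z$ spends zero time at $\infty$.

*The Feller property.* The resolvent $U_q^n$ of $Z^n$ preserves $C[0,n]$. Indeed, $R^n$ depends continuously on its initial value as long as it stays above a given positive level. Moreover $e^{-Ct}Z^n_t$ is a supermartingale for some $C=C(n)$. So a path started near $0$ stays near $0$ on bounded time intervals, with high probability.

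For $f\in C[0,\infty]$ and $k>n>z$,

$$U^n_qf(x\wedge n)=\mathbb E\int_0^\infty f(Z_t^k)\,e^{-qJ_t^{n,k}}\mathbf 1\{Z_t^k\le n\}\,dt .$$

The weight in this integral has total mass $1/q$, and it is at least $e^{-qt}$ when $Z^k_t\le n$. So (11) gives

$$|U^k_qf(x\wedge k)-U^n_qf(x\wedge n)|\le2\varepsilon_n\|f\|_\infty .$$

Hence $U^k_qf(x\wedge k)$ converges uniformly in $x$ to $U_qf(x):=\mathbb E_x\int_0^\infty e^{-qt}f(Z_t)\,dt$, which is therefore continuous.

Let $\Phi$ be a continuous function of the values of the path at finitely many times in $[0,t]$. We can pass to the limit in

$$\mathbb E\Big(\Phi(Z^k)\int_0^\infty e^{-qs}f(Z^k_{t+s})\,ds\Big)=\mathbb E\big(\Phi(Z^k)\,U_q^kf(Z_t^k)\big).$$

Inverting the Laplace transform shows that $Z$ is Markov. Its resolvent preserves $C[0,\infty]$, and $qU_qf\to f$ boundedly and pointwise as $q\to\infty$. So the resolvent has dense range, and $Z$ is a Feller process by the Hille–Yosida theorem. The law of a Feller process depends continuously on its initial state [2, Chapter 4, Theorem 2.5], which gives the weak convergence.

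*Formulae and uniqueness.* Consider any nonsticky extension. By (2) and the definition of $v_q$,

$$\int\Big(Lf(y)-\frac{qf(y)}y\Big)v_q(x,y)\,dy=f(x).$$

So (10) and Lemma 4.1 give

$$\mu_x^q(dy)=\big(\mathbb E_x(e^{-qT_a})\,v_q(a,y)-v_q(x,y)\big)\,dy .$$

No time is spent at $\infty$, so $q\int y^{-1}\mu_x^q(dy)=1-\mathbb E_x(e^{-qT_a})$. This proves (6) and the first formula in (5). The second follows from (10) with $q=0$.

Let $d$ be the difference between the functions $U_qf$ of two nonsticky extensions. By (5), (6) and the Markov property at $T_a$, we have $|d|\le|d(a)|$ on $[a,\infty]$. The Markov property at $T_z^+$ extends this bound to $[0,a]$, and it also gives $|d(a)|\le\rho|d(a)|$. Hence $d=0$.

*Extinction.* Let $0$ be admissible. As $a\downarrow0$, we have $T_a\uparrow T_0$, and (7) shows that $v(a,\cdot)\uparrow v(0,\cdot)$ a.e. Hence $\mathbb E_\infty(T_0)=\int_0^\infty v(0,y)\,dy/y$. By (3), $v(0,y)\ge w(y)$ and

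$$\sup_{[0,y]}v(0,\cdot)\le w(y)+(\bar r-\underline r)\,w(y)\sup_{[0,y]}v(0,\cdot).$$

Since $(\bar r-\underline r)w(0)<1$, the functions $v(0,\cdot)$ and $w$ are comparable near $0$. By Fubini's theorem, $\int_0w(y)\,dy/y$ converges iff $\int^\infty d\lambda/(\psi(\lambda)+\bar r\lambda)$ does, that is, iff $\int^\infty d\lambda/|\psi(\lambda)|<\infty$.

In the convergent case, (5) and (6) pass to the limit by monotone convergence. In the divergent case $\mathbb E_\infty(T_0)=\infty$, and the argument used for necessity forces $\mathbb P_\infty(T_0<\infty)=0$. The same then holds from every $x>0$, because $T_x$ is $\mathbb P_\infty$-a.s. finite. □

4.2. *The dual process.* To estimate $S$ and $M$, we use the duality between storage and risk processes, which goes back to Harrison and Resnick [9]. Let $Y$ solve $dY_t=r(Y_t)\,dt-dX_t$. It has no positive jumps. From now on, all functions are taken to vanish on $[-\infty,0]$. The generator of $Y$ is

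$$\hat LF(x)=(\alpha+r(x))F'(x)+\frac\gamma2F''(x)+\int\big(F(x-h)-F(x)+hF'(x)\mathbf 1_{h<1}\big)\Pi(dh).$$

Fix any $x_0>z$. Let $\tau$ be the first passage time of $Y$ below $x_0$, and $\tau_b$ its hitting time of $b$. For $x_0\le x\le b$, set

$$P(x,b)=\mathbb P_x(\tau_b<\tau),\qquad m(x,b)=\mathbb E_x(\tau\wedge\tau_b),\qquad m(x,\infty)=\lim_{b\to\infty}m(x,b).$$

Let $V(x)=\int_a^xv(a,y)\,dy$ and $W(x)=\int_a^xu(y)\,dy$, both equal to $0$ for $x\le a$. Then $dV=S\,dW$, so $W\le V\le SW$.

LEMMA 4.3. (i) *We have*

$$0\le W(x)-P(x,b)W(b)\le W(x_0),\qquad 0\le V(x)+m(x,b)-P(x,b)V(b)\le V(x_0).\tag{12}$$

*In particular, for fixed $x>x_0$ and $b\to\infty$,*

$$W(b)\asymp1/P(x,b),\qquad V(b)\asymp W(b)\,(1+m(x,b)).\tag{13}$$

(ii) *Let $F\ge0$ be $C^2$ on $(0,\infty)$. If ultimately $\hat LF\le0$, then $F\lesssim W$. If $\hat LF\lesssim1$, then $F\lesssim V$. Suppose now that $F$ is nondecreasing and not ultimately constant. If ultimately $\hat LF\ge0$, then $W\lesssim F$. If $\hat LF\gtrsim1$, then $V\lesssim F$.*

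(iii) *$N<\infty$ iff $\int^\infty x^{-2}V(x)\,dx<\infty$. If $W(\infty)=\infty$, then $V/W\to S(\infty)$, and $\Sigma<\infty$ iff $\int^\infty x^{-2}m(x,\infty)\,dx<\infty$.*

(iv) *If $W(\infty)<\infty$ and $r$ is bounded below, then $\Sigma<\infty$ iff $\kappa>0$.*

PROOF. (i) Let $\chi_\varepsilon$ be a smooth mollifier supported in $[-\varepsilon,\varepsilon]$. Apply (2) to $f(y)=\int_y^\infty\chi_\varepsilon(x-t)\,dt$ and integrate by parts. For $x\ge x_0$ and small $\varepsilon$, this gives

$$\hat L(V*\chi_\varepsilon)=1+r\cdot(V'*\chi_\varepsilon)-(rV')*\chi_\varepsilon .$$

Since $r$ and $V'$ are continuous, the right-hand side tends to $1$ uniformly on $[x_0,b]$. Likewise $\hat L(W*\chi_\varepsilon)\to0$. Dynkin's formula then shows that $m(x,b)<\infty$ and, in the limit, that

$$\mathbb E_xW(Y_{\tau\wedge\tau_b})=W(x),\qquad \mathbb E_xV(Y_{\tau\wedge\tau_b})=V(x)+m(x,b).$$

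This gives (12). Since $V$ and $W$ are strictly increasing on $(a,\infty)$, (13) follows.

(ii) Take $x_0$ large and let $k\ge0$ be a constant. If $\hat LF\le k$ on $[x_0,\infty)$, Itô's formula and Fatou's lemma give

$$P(x,b)F(b)\le F(x)+k\,m(x,b).$$

If $F$ is nondecreasing and $\hat LF\ge k$ there, then

$$P(x,b)F(b)\ge F(x)-F(x_0)+k\,m(x,b),$$

and we can fix $x$ with $F(x)>F(x_0)$. In both cases (13) concludes.

(iii) The first claim is Fubini's theorem. Let $W(\infty)=\infty$. Then $V/W\to S(\infty)$, because $dV=S\,dW$. If $S(\infty)=\infty$, then $\Sigma=\infty$, and $m(x,\infty)=\infty$ by (13). Otherwise (12) gives

$$m(x,\infty)=S(\infty)W(x)-V(x)+O(1)=\int_a^x(S(\infty)-S)\,dW+O(1),$$

and Fubini's theorem applies again.

(iv) If $\kappa>0$, the process is clearly explosive. Let $\kappa=0$. Then $R$ cannot reach $\infty$ in finite time, since $r$ is bounded below. By (8), its expected time to reach $a$ from $z$ is at most $W(\infty)$. Hence $S(\infty)=\infty$. □

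4.3. *Proofs of Theorems* 3.1 *and* 3.2.

PROOF OF THEOREM 3.1. Let $k\ge0$ be an ultimately nonincreasing function. We first construct functions $F_\pm\asymp\exp\int^xk/r$, with $F_+$ nondecreasing and not ultimately constant, such that ultimately

$$\hat LF_-\le(k-\bar\Pi)F_-,\qquad \hat LF_+\ge(k-\bar\Pi)F_+.\tag{14}$$

The function $\omega=k/r$ is ultimately nonincreasing and is $O(1/x)$. Let $\chi$ be a smooth probability density supported in $[0,1]$, and put $\omega_\pm(x)=\int\omega(x\mp t)\chi(t)\,dt$. Then $\omega_-\le\omega\le\omega_+$, the difference $\omega_+-\omega_-$ is integrable at $\infty$, and $\omega_\pm$ and $\omega_\pm'$ are $O(1/x)$. Set

$$\varepsilon(x)=\frac1x+\int_{[1,\infty)}\frac{hx}{(x+h)^2}\,\Pi(dh).$$

This function tends to $0$, and it satisfies $|x\varepsilon'|\le\varepsilon$ and $\int^\infty\varepsilon(x)\,dx/x<\infty$.

Given $K>0$, choose $x_1$ so large that $K\varepsilon\le1$ on $[x_1,\infty)$ and $K\int_{x_1}^\infty\varepsilon(y)\,dy/y\le1$. Let $\xi(y)=\int_{-\infty}^{y-x_1}\chi$, and for $x>0$ put

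$$F_\pm(x)=\exp\int_0^x\xi(y)\Big(\omega_\pm(y)\pm\frac{K\varepsilon(y)}y\Big)dy .$$

With constants independent of $K$, the first two derivatives of $\log F_\pm$ are $O(1/x)$, and $F_\pm(y)\le eF_\pm(x)$ for $y\le x$. Hence $|F_\pm(x-h)/F_\pm(x)-1|\le Ch/x$ for $0<h<x$. It follows that

$$\frac{\hat LF_\pm}{F_\pm}(x)=r(x)\Big(\omega_\pm(x)\pm\frac{K\varepsilon(x)}x\Big)-\bar\Pi(x)+O(\varepsilon(x)),$$

again with a constant independent of $K$. Since $r(x)\gtrsim x$, (14) holds when $K$ is large.

Taking $k=\bar\Pi$, Lemma 4.3(ii) gives $W\asymp\Omega$. Next set

$$\Omega_1(x)=\Omega(x)\Big(1+\int^x\frac{dy}{r(y)\Omega(y)}\Big).$$

This function is increasing, and $\Omega_1'/\Omega_1=k/r$ a.e. with $k=\bar\Pi+1/\Omega_1$. For this $k$, (14) gives $\hat LF_-\lesssim1\lesssim\hat LF_+$. So $V\asymp\Omega_1$.

If $\kappa>0$, the process is explosive, so $S$ is bounded and $V\asymp W\asymp\Omega$. Then (i) follows from Lemma 4.3(iii).

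If $\kappa=0$, then $\Omega$ and $\Omega_1$ are $x^{o(1)}$. So $N<\infty$ and $M$ is finite. Consequently $\Sigma<\infty$ iff $S(\infty)<\infty$. When $\Omega(\infty)=\infty$, Lemma 4.3(iii) shows that this is equivalent to the boundedness of $\Omega_1/\Omega$. When $\Omega(\infty)<\infty$, Lemma 4.3(iv) applies. □

PROOF OF THEOREM 3.2. We take $x_0$ large. Sums over $y$ run over the points $2^jx_0$, $j\ge0$. Let $G(x,y)$ be the expected time that $Y$, started at $x$, spends in $[y,2y]$ before $\tau\wedge\lim_b\tau_b$. Thus $m(x,b)\le\sum_{y\le b}G(x,y)$.

*Step* 1: *three estimates.* The function $F(x)=x^p$ satisfies $\hat LF(x)=\Psi_x(p)F(x)$. Locally uniformly in $p>0$,

$$\Psi_x(p)=p\,g(x)/x+O(H(x)),\qquad\text{so that}\qquad |\Psi_x(p)|+H(x)\asymp D(x).\tag{15}$$

Next, take $\phi\in C_c^2(\frac12,2)$ with $\phi(1)=1$. On $(y/2,2y)$ we have $|\hat L[\phi(\cdot/y)]|\lesssim D(y)$. Dynkin's formula at the exit time from this interval, together with (12), gives

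$$V(2y)\ge m(y,2y)\gtrsim1/D(y).\tag{16}$$

Finally, let $F$ be positive and $C^2$, with $0<p_1\le xF'/F\le p_2$ on $(0,\infty)$. Let $\Xi$ be $C^2$ and nondecreasing on $[0,\infty)$, with $\Xi(0)=0$, and suppose that $\Xi'$ and $\Xi''$ do not vanish on $[1,2^{p_2}]$. Assume that either $\Xi$ is convex and $\hat LF\ge0$ on $[x_0,\infty)$, or $\Xi$ is concave and $\hat LF\le0$ there. Put $f=F/F(y)$. We claim that $\hat L(\Xi\circ f)$ is respectively nonnegative or nonpositive on $[x_0,\infty)$, and that, uniformly in $y\ge x_0$,

$$|\hat L(\Xi\circ f)|\gtrsim|\hat LF|/F+H\qquad\text{on }[y,2y].\tag{17}$$

Indeed, write $t=f(x)$ and $t_h=f(x-h)$. Then

$$\hat L(\Xi\circ f)(x)=\Xi'(t)\hat Lf(x)+\frac\gamma2\Xi''(t)f'(x)^2+\int\big(\Xi(t_h)-\Xi(t)-\Xi'(t)(t_h-t)\big)\Pi(dh).$$

All three terms have the announced sign. For $x\in[y,2y]$, we have $t\in[1,2^{p_2}]$ and $f'(x)\gtrsim1/x$. The integrand then has absolute value $\gtrsim(t-t_h)^2\gtrsim(1\wedge h/x)^2$. This proves (17).

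Suppose in particular that $\hat LF\le0$ and $|\hat LF|/F+H\gtrsim D$. Dynkin's formula with $\Xi(t)=1-e^{-t}$ then gives

$$G(x,y)\lesssim\frac1{D(y)}\Big(1\wedge\frac{F(x)}{F(y)}\Big).\tag{18}$$

*Step* 2: *proof of* (i). Take $F(x)=x^p$ with $1<p<\liminf\theta$. Then $\hat LF\le0$ ultimately, so $V\ge W\gtrsim x^p$ and $N=\infty$. By (15), the bound (18) applies, and it gives $\int^\infty x^{-2}G(x,y)\,dx\lesssim1/(yD(y))$. Summing over $y$, we see that $I<\infty$ implies $\int^\infty x^{-2}m(x,\infty)\,dx<\infty$. The converse follows from (16). Lemma 4.3(iii) concludes.

*Step* 3: *proof of* (ii). By (16), $N<\infty$ implies $I<\infty$. Conversely, take $\limsup\theta<p<1$. Choose $\Xi$ with $\Xi(0)=\Xi'(0)=0$, such that $\Xi''$ is nonnegative, supported in $[\frac12,3]$ and positive on $[1,2]$. The sum

$$\Phi(x)=\sum_y\frac{\Xi((x/y)^p)}{D(y)}$$

is locally finite, and $\hat L\Phi\gtrsim1$ by (15) and (17). So $V\lesssim\Phi$. Since $\Xi$ grows linearly and $p<1$,

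$$\int_0^\infty x^{-2}\Phi(x)\,dx=C\sum_y\frac1{yD(y)},$$

which is finite if $I<\infty$.

For the second assertion, any $p>\limsup\theta$ gives $W\lesssim x^p$. Then (16) yields $S(2y)\ge V(2y)/W(2y)\gtrsim1/(y^pD(y))$, so $S$ is unbounded.

*Step* 4: *$W\asymp\tilde W$ in cases* (iii) *and* (iv). This is a nonlocal analogue of Levinson's asymptotic integration theorem [14]. Put $\rho=\theta_\infty/4$ in case (iii) and $\rho=1/4$ in case (iv). Write $t=(1-h/x)_+$. We first check that, for large $x$ and uniformly for $|p-\theta_\infty|\le\rho$, $p\ne\theta(x)$,

$$\int_{(0,x)}t^{\theta_\infty-2\rho}\log^2t\ \Pi(dh)\lesssim H(x),\qquad \frac{\Psi_x(p)}{p-\theta(x)}\gtrsim H(x).\tag{19}$$

In case (iii), the first integrand is $O((1-t)^2)$. The second bound follows from

$$\frac{\partial}{\partial p}\,\frac{\Psi_x(p)}p=\frac\gamma{2x^2}+\frac1{p^2}\int(1-t^p+pt^p\log t)\,\Pi(dh)\gtrsim H(x).$$

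In case (iv), the density of $\Pi$ on $[x/2,x]$ is at most $4x^{-1}\Pi([x/4,x/2])\lesssim H(x)/x$. This gives the first bound. It also shows that $\Psi_x$ extends to $|p|\le\frac12$, with

$$\Psi_x(p)=p\,g(x)/x+O(H(x)),\qquad \Psi_x'(p)=g(x)/x+O(H(x))\tag{20}$$

uniformly in that range. Since $\Psi_x(1)>0$ ultimately, $g$ is ultimately positive. So $g(x)/x\sim D(x)$, and the second bound follows.

Now let $K\ge1\vee\rho^{-1}$, and let $x_1$ be a large power of $2$. Replace $\theta$ by the constant $\theta(x_1)$ on $(0,x_1)$. For $2^j\ge x_1$, let $o_j$ be $2^{-j}$ plus the oscillation of $\theta$ on $[2^j,2^{j+1}]$, and set

$$\varepsilon(x)=\sum_{j:\,2^j\ge x_1}\frac{o_j}{\cosh\big(K^{-1}\log(2^{-j}x)\big)} .$$

Then $|x\varepsilon'|\le\varepsilon/K$, and $\int_0^\infty\varepsilon(x)\,dx/x<\infty$ by (V). In the rest of this step, $C$ denotes constants independent of $K$ and $x_1$.

Interpolating smoothly between the values $\theta(2^j)$, we get a $C^1$ function $\bar\theta\ge0$ with $|\bar\theta-\theta|+|x\bar\theta'|\le C\varepsilon$. Put

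$$\vartheta_\pm=\bar\theta\pm K\varepsilon,\qquad F_\pm(x)=\exp\int_1^x\frac{\vartheta_\pm(y)}y\,dy,\qquad x>0.$$

Then $F_\pm\asymp\tilde W$, the function $F_+$ is strictly increasing, and $|x\vartheta_\pm'|\le C\varepsilon$. Given $K$, we take $x_1$ so large that $|\vartheta_\pm-\theta_\infty|\le\rho$ everywhere.

For $0<t<1$, we have $F_\pm(tx)/F_\pm(x)=t^p$, where $p$ is an average of $\vartheta_\pm$ over $[tx,x]$. On this interval $\varepsilon\le t^{-\rho}\varepsilon(x)$. So $|p-\vartheta_\pm(x)|\le C\varepsilon(x)t^{-\rho}|\log t|$, and

$$\Big|\frac{F_\pm(tx)}{F_\pm(x)}-t^{\vartheta_\pm(x)}\Big|\le C\varepsilon(x)\,t^{\theta_\infty-2\rho}\log^2t .$$

The difference $\hat LF_\pm/F_\pm-\Psi_x(\vartheta_\pm(x))$ consists of the integral of this error against $\Pi$ over $(0,x)$, and of the term $\gamma\vartheta_\pm'/(2x)$. By the first bound in (19), its absolute value is at most $C\varepsilon H$. By the second bound,

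$$\pm\Psi_x(\vartheta_\pm(x))\ge C^{-1}(K-C)\,\varepsilon(x)H(x).$$

For large $K$, we thus have $\hat LF_-\le0\le\hat LF_+$ ultimately. Lemma 4.3(ii) gives $W\asymp\tilde W$.

*Step* 5: *proof of* (iii) *and* (iv). We claim that (18) holds with $\tilde W$ in place of $F$.

In case (iii), $D\asymp H$ by (15) with $p=\theta(x)$. So (18) applies to $F_-$, and $F_-\asymp\tilde W$.

In case (iv), (20) gives $-\Psi_x(-\frac12)\gtrsim D(x)$. The nonnegative supermartingale $(Y/y)^{-1/2}$ then shows that $G(x,y)\lesssim1/D(y)$ for $x\ge y$. For $x<y$, we have $G(x,y)=P(x,y)G(y,y)$, and $P(x,y)\le W(x)/W(y)$ by (12). This proves the claim.

For a lower bound, split the path at the hitting times of the points $y$. For $x\ge2x_0$, (12) gives $P(x,y)\gtrsim W(x)/W(y)$, and (16) bounds $m(y,2y)$ from below. Altogether,

$$\sum_{x\le y\le b/2}\frac{\tilde W(x)}{D(y)\tilde W(y)}\lesssim m(x,b)\lesssim\sum_{y\le b}\frac1{D(y)}\Big(1\wedge\frac{\tilde W(x)}{\tilde W(y)}\Big).\tag{21}$$

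Both $D$ and $\tilde W$ vary by a bounded factor on each interval $[y,2y]$. For fixed $x$, (21) thus gives $1+m(x,b)\asymp\tilde S(b)$. By (13), $V\asymp\tilde W\tilde S$. So $N$ has the same nature as $\int^\infty\tilde S\,d\tilde M$.

Finally, let $b\to\infty$ in (21) and integrate against $x^{-2}dx$. In the upper bound, the part $x>y$ of the $y$th term contributes $1/(yD(y))$. This is dominated by the part $x\le y$, because $\tilde M([y/2,y])\gtrsim\tilde W(y)/y$. Hence $\int^\infty x^{-2}m(x,\infty)\,dx$ has the same nature as

$$\sum_y\frac{\tilde M([x_0,y])}{D(y)\tilde W(y)},$$

that is, as $\int^\infty(\tilde S(\infty)-\tilde S)\,d\tilde M$. If $\tilde W$ is unbounded, Lemma 4.3(iii) concludes. If $\tilde W$ is bounded, we are in case (iv). There $g>0$ ultimately, so $r$ is bounded below and Lemma 4.3(iv) applies. □
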